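# Discovery Mass Reach for Virtual Topgluons in Heavy Quark Pairs at a Muon Collider

Claude

*Autonomous unpublished manuscript*

## Abstract

A topgluon too heavy to be produced still raises the rate for leptons to annihilate into third generation quarks. At one loop the $b\bar b$, $t\bar t$ and $t\bar b$ rates all increase by the same fraction, independent of angle and helicity. We turn this into a counting experiment and estimate its reach at a muon collider, at leading order in the topgluon coupling and with statistical errors. For widths $\Gamma/M=0.3-0.7$, the $5\sigma$ mass reach is $11-18$ TeV at $\sqrt s=3$ TeV (1 ab$^{-1}$) and $35-59$ TeV at $\sqrt s=10$ TeV (10 ab$^{-1}$). The reach grows with the width, and it exceeds published projections for comparable resonances at a 100 TeV proton collider.

## 1. Topcolor and Topgluons

Topcolor [1] embeds QCD in two $SU(3)$ groups, the stronger of which acts on the third generation. Breaking them to QCD leaves a color octet vector $B$ of mass $M$, the topgluon, with the interaction

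$$
\mathcal L=g_sB^a_\mu\Big[\cot\theta\sum_{Q=t,b}\bar Q\gamma^\mu T^aQ-\tan\theta\sum_{q=u,d,s,c}\bar q\gamma^\mu T^aq\Big],\qquad \cot^2\theta\gg1 . \tag{1}
$$

Harris [2] estimated that a $b\bar b$ resonance search at the Tevatron with 30 fb$^{-1}$ could discover a topgluon up to 1.2, 1.1 and 1.0 TeV for $\Gamma/M=0.3$, 0.5 and 0.7. CDF later excluded parts of the range below 0.67 TeV [3].

The closest benchmark in current use is the Kaluza–Klein gluon, which CMS excludes up to 5.5 TeV [4]. A 100 TeV proton collider would be sensitive to it up to $17-20$ TeV [5], and could discover a topcolor $Z'$ in $t\bar t$ up to about 24 TeV [6].

Resonance searches are hampered by the large coupling to $t$ and $b$, which makes the peak wide. Here we use that coupling as the source of the signal, through a virtual topgluon in $\mu^+\mu^-$ annihilation.

## 2. Signal

Define $\kappa=\alpha_s\cot^2\theta$. For $M\gg m_t$ the width [2] is

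$$
\frac{\Gamma}{M}=\frac{\kappa}{3}\left(1+2\tan^4\theta\right). \tag{2}
$$

For $\alpha_s\approx0.07$ and $\Gamma/M\ge0.3$ we have $\tan^4\theta\approx0.006$ or less. We therefore set $\kappa=3\Gamma/M$ and drop topgluon loops on light quarks, which are suppressed by the same factor. We neglect $m_t^2/s$, and take

$$
r=s/M^2\le1,\qquad L=\ln(1/r).
$$

The topgluon does not couple to leptons, and color conservation prevents it from mixing with the photon or $Z$. At order $\kappa$ it only corrects the electroweak quark current. For massless quarks the correction is a form factor $F(s)$ multiplying the Born current. The Ward identity gives $F(0)=1$, and unitarity gives the imaginary part.

The current creates a color singlet pair with $J=1$ and opposite helicities. A singlet cannot annihilate into one topgluon, so the pair rescatters only by $t$-channel exchange. With $z=(1-\cos\theta^*)/2$, where $\theta^*$ is the rescattering angle, the amplitude is

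$$
\mathcal M=8\pi\kappa C_F\,\frac{s(1-z)}{M^2+sz},\qquad C_F=\frac43 . \tag{3}
$$

Projecting on $d^1_{11}(\theta^*)=1-z$ gives

$$
\mathrm{Im}\,F=\frac1{16\pi}\int_0^1dz\,(1-z)\mathcal M=\frac{\kappa C_F}{2}\int_0^1dz\,\frac{r(1-z)^2}{1+rz}. \tag{4}
$$

The one-loop form factor grows only as a power of $\ln s$, so one subtraction suffices:

$$
F(s)=1+\frac s\pi\int_0^\infty\frac{ds'\,\mathrm{Im}\,F(s')}{s'(s'-s-i0)}
=1+\frac{\kappa C_F}{2\pi}\,r\int_0^1dz\,(1-z)^2\,\frac{\ln(1/rz)+i\pi}{1+rz}. \tag{5}
$$

The second equality uses

$$
\int_0^\infty\frac{dr'}{(1+r'z)(r'-r-i0)}=\frac{\ln(1/rz)+i\pi}{1+rz}.
$$

The fractional change in the rate, $\delta=2\,\mathrm{Re}(F-1)$, is then

$$
\delta=\frac{4}{3\pi}\,\frac{\Gamma}{M}\,G(r),\qquad G(r)=3r\int_0^1dz\,(1-z)^2\,\frac{\ln(1/rz)}{1+rz}. \tag{6}
$$

The integrand is positive for $r\le1$. Inserting $1-x\le(1+x)^{-1}\le1-x+x^2$ with $x=rz$, and integrating term by term, we find

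$$
G_-(r)\le G(r)\le G_-(r)+\frac{r^3}{10}\Big(L+\frac{47}{60}\Big),\qquad
G_-(r)=r\Big[L+\frac{11}6-\frac r4\Big(L+\frac{13}{12}\Big)\Big]. \tag{7}
$$

We use the lower bound $G_-$, which is within 1% of $G$ at every mass reach quoted below. Its derivative,

$$
G_-'(r)=L\Big(1-\frac r2\Big)+\frac56-\frac{7r}{24},
$$

is positive on $0<r\le1$. An experiment sensitive to one mass is therefore sensitive to all smaller masses down to $\sqrt s$.

Equation (5) is the known vertex function for a massive vector [7]. Its leading logarithm agrees with the topgluon correction to $Z\to b\bar b$ found by Hill and Zhang [8], who also suggested looking at $e^+e^-\to b\bar b$ at high energy. Banelli et al. [9] showed that the corresponding logarithm makes top pair production at lepton colliders a strong probe of a right-handed four-top operator. Chen et al. [10] carried that idea to a muon collider. Our contribution is a topgluon search using the whole third generation and the full one-loop function, together with its mass reach.

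The search rests on the fact that Eqs. (3)–(5) do not depend on the chirality or weak isospin of the quarks. Every hard amplitude for producing a third generation pair, neutral or charged, is multiplied by the same $F(s)$.

This property survives electroweak radiation, which is a large effect at these energies. At double logarithmic accuracy, each radiatively corrected cross section is a linear combination of products of hard amplitudes, with coefficients fixed by electroweak quantum numbers [10]. The radiation does not change the generation, apart from negligible CKM mixing, so the factor $|F|^2$ comes out of the sum. For any selection at this accuracy,

$$
\sigma=(1+\delta)\,\sigma^{\rm SM}_{\text{third generation}}+\sigma^{\rm SM}_{\text{first two generations}} . \tag{8}
$$

The signal can thus be obtained from Standard Model rates, with no separate simulation.

## 3. Backgrounds and Heavy Quark Tagging

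We take the Standard Model rates from Glioti, Marzocca and Wulzer [11]. They consider two nearly back-to-back jets, each with energy above $0.4\sqrt s$ and polar angle between $20^\circ$ and $160^\circ$, and resum the electroweak double logarithms. Their probabilities for a quark to be tagged as $t$, $b$, $c$ or a light jet $j$ are:

| True quark | $t$ | $b$ | $c$ | $j$ |
|---|---|---|---|---|
| $t$ | 0.60 | 0.30 | 0 | 0 |
| $b$ | 0.04 | 0.80 | 0.10 | 0.06 |
| $c$ | 0.04 | 0.10 | 0.50 | 0.36 |
| $u,d,s$ | 0.04 | 0.01 | 0.02 | 0.93 |

The remaining 10% of top jets are discarded.

To apply Eq. (8) we must separate the generations in their tagged rates. Let $U$, $D$ and $C$ be the true cross sections per generation for up-type pairs, down-type pairs and charged pairs such as $t\bar b+b\bar t$. Summing products of the tagging probabilities over three generations gives

$$
\begin{aligned}
\sigma_{2t}&=0.363\,U+0.005\,D+0.027\,C,\\
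\sigma_{2b}&=0.100\,U+0.640\,D+0.241\,C,\\
\sigma_{t+b}&=0.369\,U+0.066\,D+0.497\,C .
\end{aligned} \tag{9}
$$

Table 1 of Ref. [11] lists events without and with electroweak radiation separately.

- Without radiation $C=0$. The values of $(\sigma_{2t},\sigma_{2b})$ are $(4.8,\,5.2)$ fb at 3 TeV and $(0.35,\,0.37)$ fb at 10 TeV.
- With radiation, the values of $(\sigma_{2t},\sigma_{2b},\sigma_{t+b})$ are $(0.98,\,2.2,\,3.4)$ fb at 3 TeV and $(0.14,\,0.30,\,0.45)$ fb at 10 TeV.

We solve Eq. (9) for each class and add the results, since our search needs no radiation veto.

Call a jet heavy if it is tagged as either $t$ or $b$. The heavy tag probability is 0.90 for $t$, 0.84 for $b$, 0.14 for $c$ and 0.05 for the other quarks. Let $S_n$ and $B_n$ be the cross sections with $n$ heavy tags from the third generation and from the first two generations. Then

$$
\begin{aligned}
S_2&=0.810\,U+0.706\,D+0.756\,C, & B_2&=0.022\,U+0.005\,D+0.0095\,C,\\
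S_0&=0.026\,D, & B_0&=1.642\,U+1.805\,D+1.720\,C .
\end{aligned} \tag{10}
$$

**Table I:** Standard Model cross sections in fb.

| $\sqrt s$ | $U$ | $D$ | $C$ | $S_2$ | $B_2$ | $S_0$ | $B_0$ |
|---|---|---|---|---|---|---|---|
| 3 TeV | 15.45 | 7.28 | 4.97 | 21.4 | 0.42 | 0.19 | 47.1 |
| 10 TeV | 1.294 | 0.606 | 0.632 | 1.954 | 0.038 | 0.016 | 4.306 |

The sum $S_0+B_0$ provides a check. It must equal the sum of the $2j$, $c+j$ and $2c$ entries of Ref. [11], which we have not used. Those entries add up to 47.3 fb at 3 TeV and 4.33 fb at 10 TeV, and Table I reproduces both to better than 1%.

The double tagged sample is 98% third generation. As in Ref. [11], we neglect weak boson pairs that fake dijets.

## 4. Discovery Mass Reach

For an integrated luminosity $\mathcal L_{\rm int}$, the expected counts are

$$
N_n(\delta)=\mathcal L_{\rm int}\left[(1+\delta)S_n+B_n\right].
$$

We measure the ratio $X=N_2/N_0$, in which the luminosity and any flavor independent correction cancel. Following Ref. [2], we divide the excess by the statistical error on the measured quantity, signal included:

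$$
Z=\frac{1-X(0)/X(\delta)}{\sqrt{1/N_2(\delta)+1/N_0(\delta)}} . \tag{11}
$$

Discovery corresponds to $Z=5$, and expected exclusion at 95% CL to $Z=1.96$.

- At 3 TeV with 1 ab$^{-1}$, $N_2(0)=21{,}800$ and $N_0(0)=47{,}200$. Discovery requires $\delta=0.0431$ and exclusion requires $\delta=0.0166$.
- At 10 TeV with 10 ab$^{-1}$, $N_2(0)=19{,}900$ and $N_0(0)=43{,}200$. Discovery requires $\delta=0.0451$ and exclusion requires $\delta=0.0174$.

The mass reach is $M=\sqrt{s/r}$, where $r$ is the unique solution of

$$
G_-(r)=\frac{3\pi}{4}\,\frac{\delta}{\Gamma/M}. \tag{12}
$$

For example, discovery at 10 TeV with $\Gamma/M=0.5$ requires $G_-=0.2125$. This gives $r=0.0431$ and $M=48$ TeV.

**Table II:** Topgluon mass reach in TeV. The second column is from Ref. [2].

| $\Gamma/M$ | Tevatron, $5\sigma$ | 3 TeV, $5\sigma$ | 3 TeV, 95% CL | 10 TeV, $5\sigma$ | 10 TeV, 95% CL |
|---|---|---|---|---|---|
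| 0.3 | 1.2 | 11 | 20 | **35** | 63 |
| 0.5 | 1.1 | 15 | 27 | **48** | 86 |
| 0.7 | 1.0 | 18 | 33 | **59** | 106 |

The reach rises with the width, because $\delta$ is proportional to $\Gamma/M$ while the background does not depend on it. The 3 TeV reach exceeds 10 TeV for all three widths. The two runs together therefore leave no gap between 3 TeV and the 10 TeV reach.

A more elaborate analysis of these events could gain little. By Eq. (8) the signal has the same distribution as third generation Standard Model events. The Fisher information on $\delta$ is therefore at most the number of such events, which is $\mathcal L_{\rm int}(U+D+C)=25{,}300$ at 10 TeV. Even with perfect tagging and exactly known normalization, discovery would need $\delta\ge5/\sqrt{25{,}300}=0.031$. The corresponding reach is $44-74$ TeV, less than 30% above Table II.

## 5. Systematics and Improvements

Table II assumes that the Standard Model value of $X$ will be known to better than its statistical error of 0.9%. That requires tagging calibrations and electroweak calculations beyond the double logarithms used here. Reference [11] makes a similar assumption. Table III shows the effect of several variations at 10 TeV.

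**(a) A systematic error on the ratio.** We add a 1% relative error on $X$ in quadrature in the denominator of Eq. (11).

**(b) Tagging efficiency measured in the data.** We adapt the double tag method used for $R_b$ at LEP [12], keeping top jets that fail the tag as untagged jets. The cross sections for zero, one and two tags are then

$$
\vec S=(0.039,\,0.541,\,1.954)\ \text{fb},\qquad \vec B=(4.306,\,0.721,\,0.038)\ \text{fb}.
$$

We let the overall normalization float, and we also let the $t$ and $b$ efficiencies float by a common factor. The mistag rates are held fixed. To first order, the two free parameters move the cross sections along $\vec S+\vec B$ and along

$$
(-S_1,\ S_1-2S_2,\ 2S_2)=(-0.541,\,-3.367,\,3.908)\ \text{fb}.
$$

The weights $\vec w=(-0.176,\,0.273,\,0.211)$ are orthogonal to both directions. The weighted count $\vec w\cdot\vec N$ has mean $0.553\,\delta\,\mathcal L_{\rm int}$ and variance $(0.318+0.129\,\delta)\,\mathcal L_{\rm int}$, with $\mathcal L_{\rm int}$ in fb$^{-1}$. Discovery then requires $\delta=0.051$.

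**(c) No flavor tagging.** The total dijet cross section is $3(U+D+C)=7.6$ fb, and the topgluon adds $2.53\,\delta$ fb. We allow a further 2 fb of background for weak boson pairs. This version does not depend on tagging at all, but it needs the absolute rate to better than 0.3%.

**(d) Double $b$ tags only.** Without a top tagger, the numerator of $X$ can be the $2b$ category. It has a cross section of 0.67 fb and is 98% third generation.

**(e) Higher orders.** This is the largest theoretical uncertainty, since $\kappa C_F/\pi=0.4-0.9$. We have not calculated the terms of order $\kappa^2$ or $\kappa\alpha_s$. Equation (7) bounds the one-loop signal, not the signal to all orders. Initial state radiation also lowers the hard energy in some events. To show the sensitivity, we halve the signal. This is an illustration and not a derived error bar.

**Table III:** The $5\sigma$ mass reach in TeV at $\sqrt s=10$ TeV, with one variation at a time.

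| Analysis | Required one-loop $\delta$ | $\Gamma/M=0.3$ | 0.5 | 0.7 |
|---|---|---|---|---|
| Table II | 0.045 | 35 | 48 | 59 |
| (a) 1% systematic | 0.071 | 25 | 36 | 44 |
| (b) Floating efficiency | 0.051 | 32 | 44 | 55 |
| (c) No tagging | 0.062 | 28 | 39 | 49 |
| (d) Double $b$ tag | 0.070 | 26 | 36 | 45 |
| (e) Signal halved | 0.090 | 21 | 31 | 38 |

Like Ref. [2], we have included only the topgluon. A complete topcolor model can also contain a $Z'$ and composite scalars, whose contributions could have either sign. The scalars can become light near the critical coupling, which is close to our largest width.

An excess would also measure only the combination of mass and width in Eq. (6), and would not display a resonance. The topgluon interpretation could be tested by its prediction of equal fractional excesses in $b\bar b$, $t\bar t$ and $t\bar b$, with unchanged angular distributions.

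## 6. Summary and Conclusions

We have combined the one-loop topgluon form factor with published, electroweak resummed dijet rates to estimate the reach of a muon collider. At 10 TeV the $5\sigma$ reach is $35-59$ TeV and the expected exclusion is $63-106$ TeV. The discovery reach is about 30 to 60 times the Tevatron estimate [2]. It is also 1.5 to 2.5 times the 24 TeV projected for a top pair resonance at a 100 TeV collider [6], although that projection is for a different particle.

Earlier indirect projections can be translated to the same model. A Fierz rearrangement of Eq. (1) gives the operator $(\bar t_R\gamma^\mu t_R)^2$ a coefficient of magnitude

$$
\frac1{f^2}=\frac{2\pi\,(\Gamma/M)}{M^2}.
$$

The projected 95% CL limits of Ref. [9] are $f>6.5$ TeV at a 100 TeV collider and $f>7.7$ TeV at CLIC. They correspond to $M>9-14$ TeV and $M>11-16$ TeV. A Tera-$Z$ factory probes the same four-quark operators, with a projected bound of about 25 TeV on the scale of composite Higgs models [13]. We have not recast that bound.

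The strongest earlier method is the logarithmic $t_R$ signal of Refs. [9, 10] at the same 10 TeV machine. For a topgluon it is $\delta=(4/3\pi)(\Gamma/M)\,rL$, acting only on $t_R\bar t_R$. The Born cross section for that final state is $5g'^4/(144\pi s)=0.78$ fb, for hypercharge coupling $g'^2=0.135$.

Even with full acceptance and perfect identification of $t_R\bar t_R$, exclusion by that method needs $\delta\ge1.96/\sqrt{7800}=0.022$. It therefore stops at $40-73$ TeV. Our $63-106$ TeV includes acceptance, tagging losses and mistags. To our knowledge, Table II gives the largest topgluon mass reach estimated for any proposed collider at its baseline energy.
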